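# The index theorem in equivariant differential KO-theory and K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Lott proved that the analytic and topological indices agree in complex differential K-theory. We prove this equality in real as well as complex differential K-theory, equivariantly for any compact Lie group, and in every positive fibre dimension. Over a point it gives the formula for equivariant eta invariants conjectured by Ortiz, together with real and quaternionic refinements. The proof uses Bott periodicity, the local families index theorem and an excision argument.

## 1. Introduction

For a bundle $\pi:X\to B$ of closed $n$-dimensional spin$^c$ manifolds, Freed and Lott [FL] define two maps $\hat K^0(X)\to\hat K^{-n}(B)$ and prove that they are equal. The analytic index is built from Dirac operators and eta forms. The topological index is built from an embedding, a Thom class and Chern–Simons forms. We prove the following extension.

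**Theorem A.** *Let $G$ be a compact Lie group and let $\mathbb F=\mathbb R$ or $\mathbb C$. Let $\pi:X\to B$ be a $G$-equivariant bundle of closed manifolds of dimension $n\ge1$ over a compact $G$-manifold. Suppose that the vertical tangent bundle has an invariant metric, an equivariant spin structure (spin$^c$ if $\mathbb F=\mathbb C$) and an invariant connection on that structure. Then $\operatorname{ind}^{an}=\operatorname{ind}^{top}$ as maps*

$$\widehat{KO}{}^0_G(X)\to\widehat{KO}{}^{-n}_G(B)\quad(\mathbb F=\mathbb R),\qquad \hat K^0_G(X)\to\hat K^{-n}_G(B)\quad(\mathbb F=\mathbb C).$$

There is no hypothesis on stabilizers, on the action on $B$, or on the kernels of the Dirac operators. For every $n$, the analytic index is defined directly from the Clifford-linear Bismut superconnection. For $G=1$, $\mathbb F=\mathbb C$ and $n$ even, the two maps are those of [FL]. Section 7 shows this and also treats classes of nonzero degree on $X$.

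Write $R(G)$, $RO(G)$ and $RSp(G)$ for the groups of virtual characters of complex, real and quaternionic representations.

**Corollary B.** *Let $B$ be a point and $n$ odd, and use the Levi-Civita connection on $TX$. Let $E$ be an equivariant $\mathbb F$-bundle with connection, let $D_E$ be the twisted Dirac operator, and put*

$$\xi(g)=\tfrac12\big(\eta_g(D_E)+\operatorname{tr}(g|\ker D_E)\big).$$

*Then $\operatorname{ind}^{top}[E]=\xi$ as class functions*

- *modulo $R(G)$, if $\mathbb F=\mathbb C$;*
- *modulo $RO(G)$, if $\mathbb F=\mathbb R$ and $n\equiv7 \pmod 8$;*
- *modulo $RSp(G)$, if $\mathbb F=\mathbb R$ and $n\equiv3\pmod 8$.*

The real theorem carries information that complexification destroys. For $G=1$ and $n\equiv3\pmod 8$, for example, it determines $\xi$ modulo $2$, whereas [FL] determines it modulo $1$.

### Previous results

*Complex theory.* For $G=1$ the theorem is due to Freed and Lott, who reduce odd $n$ to even $n$ by multiplying with circles. Over a point it is due to Klonoff [Kl].

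For finite $G$, Ortiz [O, Conjecture 6.1] conjectured that the Thom-class pushforward to a point is $\xi$ modulo $R(G)$. He proved this for free actions and for boundaries. Bunke and Schick [BS] constructed an analytic pushforward for orbifolds and left its comparison with the topological one open.

The closest recent results are those of Liu and Ma. Liu [L2] extended the Bismut–Zhang embedding formula to equivariant eta forms, with $G$ acting trivially on the base. Liu and Ma [LM] construct pushforwards along submersions and embeddings in a complex theory attached to one group element, and prove a localization formula for tori.

*Real theory.* For $G=1$, Berwick-Evans [BE] constructed a Clifford-linear analytic index and left the topological index to future work. For $G=1$ and $8\mid n$, Su [Su] compared the analytic index with a pushforward of characters defined by adiabatic limits of eta invariants. Freed [F, §5] uses the real index theorem over a point and remarks that proofs may not exist in print.

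To my knowledge, Theorem A is new in the real case even for $G=1$, and in the complex case for general $G$. We work throughout in a vector-bundle model, as in [FL]. We do not make a cocycle-level comparison with the models of [O] or [BE].

### Method

The proof in [FL] uses adiabatic limits, the Bismut–Zhang formula and the Atiyah–Singer families theorem. We use none of these. We multiply by a Bott class and move its support onto the graph of an embedding, as in the Dirac–dual Dirac proofs of the topological index theorem. Excision then replaces each fibre by a sphere, where the transgression terms vanish by parity.

The excision argument adapts the rotation in Bunke's relative index theorem [Bu]. Sphere bundles with compact structure group are used for a similar purpose by Zhang [Z] and Feng–Xu–Zhang [FXZ].

## 2. The differential K-groups

All objects are $G$-equivariant, connections are metric, and tensor products are graded. Manifolds may have corners, but the fibres of our families are closed. If $\mathbb F=\mathbb C$, then "spin" means spin$^c$ and $\operatorname{Spin}$ means $\operatorname{Spin}^c$. We write $K$ for compactly supported $KO_G$ or $K_G$, $\Pi$ for reversal of grading, and $I=[0,1]$.

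A *form* on $Y$ is a family $\phi=(\phi_g)_{g\in G}$ of complex differential forms on the fixed sets $Y^g$, with $h^*\phi_{hgh^{-1}}=\phi_g$. Operations, supports and limits are taken for each $g$ separately. Let $\Omega^k(Y)$ be the space of compactly supported forms of degree $\equiv k\pmod2$. In fibre integrals, the fibre variables are written last and the integrand is twisted by the orientation line of the fibre. In integrals over a parameter interval, the parameter is written first.

De Rham's theorem and averaging over centralizers give the following.

**Closure principle.** A smooth form that is a uniform limit of elements of $d\Omega(Y)$, all supported in one compact set, lies in $d\Omega(Y)$.

For a connection or superconnection $A$, complexified if necessary, put

$$\operatorname{ch}_g(A)=\sum_k(2\pi i)^{-k}\big[\operatorname{Str}(ge^{-A^2})\big]_{2k}.$$

A *doubling* of a graded bundle with connection $L$ is a parallel isometry $L^+\to L^-$. Equivalently, it is an identification $L=L_0\otimes\mathbb F^{1|1}$. A *cycle* on $Y$ is a graded bundle with connection, doubled outside a compact set $C$. We say that it is *supported in* $C$; enlarging $C$ does not change the cycle. It is *degenerate* if it is doubled everywhere. A *concordance* is a cycle on $I\times Y$.

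The group $K(Y)$ consists of cycles modulo concordance and addition of degenerate cycles [Se, §3], and $K^{-n}(Y)=K(Y\times\mathbb R^n)$. For a cycle $L$ on $Y\times\mathbb R^n$, put $\operatorname{Ch}L=\int_{\mathbb R^n}\operatorname{ch}L$.

**Definition.** The group $\hat K^{-n}(Y)$ is generated by classes $[L]$ of cycles on $Y\times\mathbb R^n$ and by symbols $a(\phi)$ with $\phi\in\Omega^{n+1}(Y)/\operatorname{im}d$. The relations say that $[\,\cdot\,]$ and $a$ are additive, that degenerate cycles are zero, and that

$$[L_1]-[L_0]=a\Big(\int_I\operatorname{Ch}L\Big)$$

for every concordance $L$.

The *curvature* is defined by $\omega[L]=\operatorname{Ch}L$ and $\omega(a(\phi))=d\phi$. Checking on generators gives the homotopy formula

$$z|_1-z|_0=a\Big(\int_I\omega(z)\Big),\qquad z\in\hat K^{-n}(I\times Y).\tag{1}$$

Given a map from $Y$ to a compact manifold $M$, the ring $\hat K^0(M)$ acts on $\hat K^{-n}(Y)$ by

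$$[F]\cdot[L]=[F\otimes L],\qquad [F]\cdot a(\phi)=a(\operatorname{ch}F\wedge\phi),\qquad a(\alpha)\cdot z=a(\alpha\wedge\omega(z)).$$

**Lemma 1.** *The following sequence is exact:*

$$K^{-n-1}(Y)\xrightarrow{\operatorname{Ch}}\Omega^{n+1}(Y)/\operatorname{im}d\xrightarrow{a}\hat K^{-n}(Y)\to K^{-n}(Y)\to0.$$

*Proof.* Only the kernel of $a$ needs an argument. The image $\Gamma$ of the first map consists of the forms $\int_{S^1}\operatorname{Ch}L$, for cycles $L$ on $S^1\times Y\times\mathbb R^n$. Cutting the circle shows that $a(\Gamma)=0$.

If a formal difference $c=L-L'$ is zero in $K^{-n}(Y)$, choose a concordance $M$ from $L'$ to $L$, up to degenerate summands. Put $\rho(c)=\int_I\operatorname{Ch}M$. Two such concordances close up to a loop after adding degenerate concordances, so $\rho$ is well defined and additive modulo $\Gamma$. The map $(c,\phi)\mapsto\rho(c)+\phi$ kills every defining relation. Hence $a(\phi)=0$ implies $\phi\in\Gamma$. ∎

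**Remark.** We allow complex forms to avoid tracking reality conditions. The customary groups use only those $\phi$ whose part of degree $2k-n-1$ satisfies $\phi_{g^{-1}}=\overline{\phi_g}$ and, if $\mathbb F=\mathbb R$, also $\phi_{g^{-1}}=(-1)^k\phi_g$. The forms $\int_I\operatorname{Ch}L$ satisfy these conditions. Averaging therefore exhibits the customary groups as direct summands of ours. The characteristic forms defining $\operatorname{ind}^{top}$ have the corresponding symmetries, so Theorem A restricts to these summands.

### A rotation

Let $O$ be an open subset of two manifolds $X$ and $X'$. Let $E$ and $E'$ be cycles on $X$ and $X'$ that agree on $O$ and are supported in a compact set $C\subset O$. Choose $\theta:O\to[0,\pi/2]$ equal to $0$ near $C$ and to $\pi/2$ outside a compact set $C'\subset O$. Extend it by $\pi/2$. Define

$$U:\Gamma(X,E^+)\oplus\Gamma(X',E'^-)\to\Gamma(X,E^-)\oplus\Gamma(X',E'^+),$$

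$$U(f,f')=(\sin\theta\,f+\cos\theta\,f',\ -\cos\theta\,f+\sin\theta\,f').\tag{2}$$

The sine terms use the doublings, and the cosine terms use the identification over $O$. Then $U$ is unitary, it equals the doubling outside $C'$, and

$$U^{-1}\nabla U=\nabla+J\,d\theta,\qquad J(f,f')=(-f',f).$$

On $I\times O$, the connection $\nabla+sJ\,d\theta$ on $E^+\oplus E^-$ has curvature $\nabla^2+ds\,d\theta\,J$. Since $J$ is off-diagonal,

$$\operatorname{ch}(\nabla+sJ\,d\theta)\ \text{ has no $ds$-component.}\tag{3}$$

**Lemma 2.**

*(a) Two cycles supported in $C$ and isomorphic near $C$ have the same class. Also $[\Pi L]=-[L]$.*

*(b) Let $Y'\subset Y$ be open. Every cycle on $Y'\times\mathbb R^n$ has the same class as the restriction of a cycle $L$ on $Y\times\mathbb R^n$ supported in $Y'\times\mathbb R^n$. There is a homomorphism $j_*:\hat K^{-n}(Y')\to\hat K^{-n}(Y)$ with $j_*[L|_{Y'}]=[L]$ for all such $L$, and $j_*a(\phi)=a(\phi)$.*

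*Proof.* (a) Apply (2) to the two cycles $L,L'$, with $X=X'$. By (3), there is a concordance with zero transgression from $L\oplus\Pi L'$ to a degenerate cycle. Thus $[L]+[\Pi L']=0$. The case $L'=L$ gives $[\Pi L]=-[L]$, and the first claim follows.

(b) Write $2Q$ for $Q\otimes\mathbb F^{1|1}$. Let $L$ be a cycle on $Y'\times\mathbb R^n$ supported in $C$. Near $C$, choose a bundle $Q$ with connection and an isometry $L^-\oplus Q\cong W$, where $W$ is a representation [Se, Proposition 2.4]. Extend the resulting connection on $W$ from a smaller neighbourhood of $C$ to $Y\times\mathbb R^n$. Glue $L\oplus2Q$ to $2W$ outside $C$ by the doubling. This gives a cycle $L^Q$ on $Y\times\mathbb R^n$ supported in $C$.

For a second choice, $L^Q\oplus2W'$ and $L^{Q'}\oplus2W$ are isomorphic near $C$. Likewise, $L^Q\oplus2L^-$ and $L\oplus2W$ are isomorphic near $C$. By (a), $j_*[L]=[L^Q]$ is independent of the choices and has the stated properties. The same construction applies to concordances, so $j_*$ respects the relations. ∎

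By (b), $j_*$ commutes with curvature, products and further extension.

## 3. The class of an elliptic superconnection

This section adapts the finite-dimensional reductions of [FL, §7] and [GL].

Let $M\to Y$ be a bundle of closed Riemannian manifolds, possibly with components of different dimensions, including zero. Let $\mathcal E\to M$ be a graded bundle with odd self-adjoint endomorphisms $\gamma_1,\dots,\gamma_n$ satisfying $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Let $\mathcal H\to Y$ be the bundle of fibrewise smooth sections.

Write a superconnection on $\mathcal H$ as $A=D+A_+$, where $D$ is the part of form degree zero. Call $A$ *admissible* if the following hold.

1. It supercommutes with the $\gamma_i$.
2. Near each point of $Y$ there is a trivialization of $(M,\mathcal E)$ in which the coefficients of $A-d$ are smooth families of operators of finite order on the Sobolev scale. Moreover, $D$ is self-adjoint and differs from a Dirac-type operator by a smooth family of order zero.
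3. Outside a compact set $C\subset Y$ it is *doubled*: we are given an identification $\mathcal E=\mathcal E_0\otimes\mathbb F^{1|1}$, with $A$ and the $\gamma_i$ acting on the first factor.

The operators in condition 2 need not be pseudolocal.

As in [BGV, Appendix to Chapter 9], $e^{-A^2}$ is given by a finite Volterra series about $e^{-D^2}$. In a term with $k+1$ heat factors, one factor has time at least $1/(k+1)$ and is smoothing. The others are uniformly bounded on every Sobolev space. This gives the usual facts:

- $e^{-A^2}$ is a smooth family of smoothing operators, and $\operatorname{ch}(A)$ is closed.
- The operators $e^{-\beta A^2}$, for $0\le\beta\le1$, are uniformly bounded operators of some fixed order.
- If $D$ is invertible, the heat operator of $uD+A_+$ is $O(e^{-cu^2})$ as $u\to\infty$, with all derivatives.

For $\tau\in\mathbb R^n$, put $\gamma(\tau)=\sum\tau_i\gamma_i$. Following the Atiyah–Singer suspension [AS], define

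$$\operatorname{Ch}A=\int_{\mathbb R^n}\operatorname{ch}(A+\gamma(\tau)).$$

We have $(A+\gamma(\tau))^2=A^2+|\tau|^2+\sum d\tau_i\,\gamma_i$. So in each degree, $\operatorname{Ch}_gA$ is a constant multiple of the Clifford supertrace $\operatorname{Str}(g\gamma_1\cdots\gamma_ne^{-A^2})$.

We now define $[A]\in\hat K^{-n}(Y)$. Let $\sigma$ be the odd involution exchanging the two summands of $\mathbb F^{1|1}$. Choose $\chi:Y\to[0,1]$ equal to $0$ near $C$ and to $1$ outside a compact set. On $Y\times\mathbb R^n$, put

$$D'=D+\chi\sigma+\gamma(\tau).$$

Then $D'^2=D^2+\chi^2+|\tau|^2$, so $D'$ is invertible outside a compact set.

Choose a bundle $W$ with connection and a compactly supported map $\Theta:W\to\mathcal H^-$ such that $D'^++\Theta:\mathcal H^+\oplus W\to\mathcal H^-$ is onto. Such a map exists by compactness, because sections spanning finite-dimensional representations of $G$ are dense. The kernel $L^+$ is a finite-rank bundle, equal to $W$ outside a compact set. Give it a connection equal to that of $W$ outside a compact set, and put $L^-=W$. The cycle $L$ represents the Clifford index of $D$.

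Let $\tilde D$ be the odd self-adjoint operator on $\mathcal H\oplus\Pi L$ with

$$\tilde D^+=(D'^++\Theta,\ \operatorname{pr}_{L^+}):\mathcal H^+\oplus W\to\mathcal H^-\oplus L^+.$$

It is invertible, and it differs from $D'\oplus0$ by a smoothing operator. Put

$$D_u=(1-u)(D'\oplus0)+u\tilde D\quad(0\le u\le1),\qquad D_u=u\tilde D\quad(u\ge1).$$

Let $\mathbb B$ be the superconnection $D_u+(A_+\oplus\nabla^L)$ over $[0,\infty)\times Y\times\mathbb R^n$. Define

$$\eta=-\int_{[0,\infty)}\int_{\mathbb R^n}\operatorname{ch}\mathbb B,\qquad [A]=[L]+a(\eta).\tag{4}$$

Over compact subsets of $Y\times\mathbb R^n$, the integral converges because $\tilde D$ is invertible. Outside a large compact set, $\mathbb B$ splits into parts on $W\otimes\mathbb F^{1|1}$ and on $\mathcal H$. The first contributes zero, since $\operatorname{Str}1=\operatorname{Str}\sigma=0$ on $\mathbb F^{1|1}$. The second contributes zero over $Y\setminus C$ for the same reason, and it has Gaussian decay in $u$ and $\tau$ over $C$. Thus $\eta$ is a compactly supported form. Stokes' theorem gives $d\eta=\operatorname{Ch}A-\operatorname{Ch}L$.

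**Lemma 3.** *The class $[A]$ is independent of the choices, and $\omega[A]=\operatorname{Ch}A$. It is additive and natural under proper base change. It is invariant under unitary isomorphisms preserving smooth sections and the given structures. Moreover:*

*(a) $[A]=0$ if $A$ is doubled everywhere.*

*(b) $[A\otimes F]=[F]\cdot[A]$ for a bundle $F$ with connection on $Y$.*

*(c) $[A]=j_*[A|_{Y'}]$ if $C$ lies in the open set $Y'$.*

*Proof.* The curvature formula was just proved. Enlarging $W$ by a summand on which $\Theta=0$ adds a degenerate cycle to $L$ and zero to $\eta$. After such an enlargement, any two choices are joined by

$$\chi_s=(1-s)\chi_0+s\chi_1,\qquad\Theta_s=(1-s)\Theta_0\oplus s\Theta_1.$$

Surjectivity persists. Indeed, for $0<s<1$, the operator $D'_s$ can fail to be invertible only where $\chi_0=\chi_1=0$, and there it is independent of $s$. Extending the two connections on $L^+$ gives a choice of data for the pullback of $A$ to $I\times Y$. The resulting curvature has no $ds$-component, so (1) proves independence.

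Additivity, naturality and invariance follow by adding or transporting the choices. For (a), take $\chi=1$ and $W=0$. For (b), tensor the choices with $F$. For (c), take $1-\chi$ and $\Theta$ supported over $Y'$. ∎

## 4. The analytic index and excision

A *spin family* is a bundle $\pi:X\to Y$ of closed $n$-manifolds whose vertical tangent bundle $T$ has a metric, a spin structure and a spin connection $\nabla^T$. Here $Y$ need not be compact.

Choose a horizontal distribution. It determines Bismut's connection on $T$, and hence a spin connection $\nabla^H$. For $\mathbb F=\mathbb C$, we keep the connection induced by $\nabla^T$ on the determinant line. The setting of [FL] is $\nabla^T=\nabla^H$.

Let $S$ be the Clifford-linear spinor bundle, associated with left multiplication on $Cl_n\otimes\mathbb F$, where $e_i^2=-1$. Put $\gamma_i(f)=(-1)^{|f|}fe_i$. For a cycle $E$ on $X$, the Bismut superconnection on the sections of $S\otimes E$ is

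$$A_t=tD+\nabla^{\mathcal H}-\frac{c(\mathcal T)}{4t},$$

where $\mathcal T$ is the curvature of the horizontal distribution. It is admissible. Let $\mathbb A=A_t+dt\,\partial_t$.

**Local families index theorem** ([B], [BF], [BC]; equivariantly, [KLM] and [L1, §2]). *Locally uniformly with all derivatives,*

$$\lim_{t\to0}\operatorname{Ch}A_t=\int_{X/Y}\operatorname{Td}(\nabla^H)\wedge\operatorname{ch}E,\tag{5}$$

*and the $dt$-component of $\operatorname{Ch}\mathbb A$ is integrable at $t=0$.*

Here $\operatorname{Td}_g$ is the Atiyah–Segal–Singer fixed point integrand. It is an even Chern–Weil form on $X^g$ with values in the orientation line of $T^g$. We replace $\gamma_1$ by $-\gamma_1$ if necessary, depending only on $n$, so that $\operatorname{Td}_1$ is $\hat A$ for $\mathbb F=\mathbb R$ and $\hat A\,e^{c_1/2}$ for $\mathbb F=\mathbb C$.

The references use the ordinary complex spinor bundle. To pass to their statement, complexify and split off the irreducible graded module of the $\gamma_i$. Then $\operatorname{Ch}$ becomes their normalized supertrace for even $n$ and their normalized odd trace for odd $n$. For each $g$, the theorem is applied over $Y^g$.

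Put $\pi_*\phi=\int_{X/Y}\operatorname{Td}(\nabla^T)\wedge\phi$. Let $\widetilde{\operatorname{Td}}$ be the Chern–Simons form of the affine path from $\nabla^H$ to $\nabla^T$. Define

$$\operatorname{ind}^{an}[E]=[A_1]-a\Big(\int_{(0,1]}\operatorname{Ch}\mathbb A\Big)+a\Big(\int_{X/Y}\widetilde{\operatorname{Td}}\wedge\operatorname{ch}E\Big),\qquad \operatorname{ind}^{an}a(\phi)=a(\pi_*\phi).\tag{6}$$

By (1), the number $1$ in this formula may be replaced by any $t>0$.

**Proposition 4.** *Formula (6) defines a homomorphism $\hat K^0(X)\to\hat K^{-n}(Y)$, independent of the horizontal distribution. It satisfies $\omega\circ\operatorname{ind}^{an}=\pi_*\circ\omega$. It commutes with proper base change and with $j_*$ for open subsets of the base. It is $\hat K^0(M)$-linear for every map from $Y$ to a compact manifold $M$.*

*Proof.* On generators, the curvature formula follows from (5) and Stokes' theorem. For a concordance $E$, formula (1) then gives

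$$\operatorname{ind}^{an}[E_1]-\operatorname{ind}^{an}[E_0]=a\Big(\pi_*\int_I\operatorname{ch}E\Big).$$

The other relations are respected by Lemma 3. Two horizontal distributions can be joined over $I\times Y$, keeping $E$ and $\nabla^T$ pulled back from $X$. The curvature then has no $ds$-component, so (1) gives independence. The remaining claims follow on generators from Lemmas 2 and 3 and the curvature formula. ∎

**Proposition 5 (excision).** *Let $X$ and $X'$ be spin families over $Y$. Let $O$ be a common open subset over $Y$ on which the metrics, spin structures and connections $\nabla^T$ agree. Then*

$$\operatorname{ind}^{an}_X\circ j_*=\operatorname{ind}^{an}_{X'}\circ j'_*\quad\text{on }\hat K^0(O).$$

*Proof.* This is clear for the classes $a(\phi)$. By the construction of $j_*$, it remains to compare cycles $E$ on $X$ and $E'$ on $X'$ that are supported in a compact set $C\subset O$ and agree near $C$. Shrinking $O$, we may assume that the cycles and the horizontal distributions agree on $O$. The terms involving $\widetilde{\operatorname{Td}}$ are then equal. Put $\delta=\operatorname{ind}^{an}[E]-\operatorname{ind}^{an}[E']$.

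*A homotopy to a doubled superconnection.* The Bismut superconnection of $E\sqcup\Pi E'$ on $X\sqcup X'$ is $A_t^0\oplus\Pi A_t^1$. Here $A^0_t$ is twisted by $E^+\sqcup E'^-$, and $A_t^1$ is twisted by $E^-\sqcup E'^+$. The rotation (2) acts on twisted spinors. It is defined over $\mathbb F$, commutes with $G$ and the $\gamma_i$, and satisfies

$$U^{-1}A^1_tU=A^0_t+J[A^0_t,\theta].$$

Over $I\times Y$, consider

$$\tilde A_t=\big(A^0_t+sJ[A_t^0,\theta]\big)\oplus\Pi A^1_t.$$

This superconnection is admissible. Radial horizontal transport gives local trivializations of $X$, $X'$ and their bundles that agree near $C'$. In these trivializations, the added term is a smooth family of order zero. It vanishes outside $\pi(C')$, where the original doubling is retained.

At $s=1$, the unitary $U$ identifies $\tilde A_t$ with an everywhere doubled superconnection, compatibly with the doubling outside $\pi(C')$. Lemma 3(a), (1) and (6) give

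$$\delta=-a(\phi_t),\qquad \phi_t=\int_I\operatorname{Ch}\tilde A_t+\int_{(0,t]}\operatorname{Ch}(\mathbb A^0\oplus\Pi\mathbb A^1).$$

Stokes' theorem on $I\times[t,1]$ shows that $\phi_1-\phi_t$ is exact, since the side $s=1$ contributes zero. All these forms are supported in $\pi(C')$. By the closure principle, it suffices to prove that $\phi_t\to0$ uniformly as $t\to0$. The second integral tends to zero by the local index theorem.

*Locality.* By Duhamel's formula, the $ds$-component of $\operatorname{Ch}_g\tilde A_t$ is, in each degree, a constant multiple of

$$\operatorname{Str}\Big(g\gamma_1\cdots\gamma_n\,e^{-(A^0_t+sJ[A^0_t,\theta])^2}\,J[A^0_t,\theta]\Big).\tag{7}$$

We compare this with the ordinary Bismut superconnection on $X$ twisted by $(E^+\oplus E^-,\nabla+sJ\,d\theta)$. The two superconnections agree on sections supported in $O$.

Let $\mathcal F$ and $\mathcal F'$ be their respective squares at $t=1$ and fixed $s$. Choose cutoffs $\psi,\psi'$ compactly supported in $O$, with $\psi=1$ on $\operatorname{supp}d\theta$ and $\psi'=1$ near $\operatorname{supp}\psi$. The operator $Q_\beta=\psi'e^{-\beta\mathcal F'}\psi$ acts on either space of sections, and

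$$Q_0=\psi,\qquad(\partial_\beta+\mathcal F)Q_\beta=[\mathcal F',\psi']e^{-\beta\mathcal F'}\psi.$$

The operator $\mathcal F'$ is a fibrewise generalized Laplacian, so its heat kernel decays rapidly off the diagonal [BGV, Chapters 2 and 10]. The right side is therefore $O(\beta^\infty)$ as a smoothing operator. Duhamel's formula and the uniform bounds on $e^{-\beta\mathcal F}$ give

$$e^{-\beta\mathcal F}\psi-Q_\beta=O(\beta^\infty).$$

The heat operators at scale $t$ are obtained by putting $\beta=t^2$ and multiplying the part of form degree $k$ by $t^{-k}$. Hence (7) differs by $O(t^\infty)$ from the same expression for the comparison superconnection.

Now apply (5) to the comparison superconnection over $I\times Y$. By (3), the $ds$-component of the limit is zero. Thus $\phi_t\to0$. ∎

## 5. The topological index

### Bott and Thom cycles

Let $8\mid m$. Let $b_m$ be a $\operatorname{Spin}(m)$-equivariant cycle on $\mathbb R^m$ representing the Bott class, with $\int\operatorname{ch}_1b_m=1$. For $\mathbb F=\mathbb C$ we use the dual spinor module, on which the central circle has weight $-1$. By Lemma 2 and rescaling, $b_m$ can be taken doubled, constant and trivially connected outside an arbitrarily small ball.

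Given a principal $H$-bundle $P$ with connection and an $H$-equivariant cycle $L$ on $Z$, there is an associated cycle $P\times_HL$ on $P\times_HZ$. Its connection is that of $L$ along the fibres. In horizontal directions it is given by parallel transport in $P$.

In particular, a spin bundle $W\to X$ of rank $m$ with connection has a Thom cycle $\operatorname{Th}(W)$, associated with $b_m$. Put

$$\kappa(W)=\int_{W/X}\operatorname{ch}\operatorname{Th}(W).$$

This is the form $\operatorname{Td}(W)^{-1}$, although we do not need that identity. For a spin representation $V$, the form $\kappa(V)_g$ is a nonzero constant, of modulus $\det(1-g|(V^g)^\perp)^{1/2}$.

We use equivariant Bott periodicity in the following two forms [A], [Ka, §5]. Write $S^V$ for the one-point compactification of $V$.

**(B1)** If $V$ is a spin representation of dimension $m$, then $K^*(B\times S^V)=K^*(B)\oplus b\cdot K^*(B)$, where $b=\operatorname{Th}(V)$.

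**(B2)** Let $r+n=m$ and $H=\operatorname{Spin}(r)\times\operatorname{Spin}(n)$. Twist the Clifford-linear Dirac family $\mathbb R^r\times S^n\to\mathbb R^r$ by $b_m$, with $H$ acting through $H\to\operatorname{Spin}(m)$. Its index in $K_H(\mathbb R^r\times\mathbb R^n)$ is the class of $b_m$, with $H$ now acting through $\operatorname{Spin}(r)\subset\operatorname{Spin}(m)$.

Statement (B2) says that the Dirac operator inverts the Thom isomorphism. Its sign is consistent with our conventions, because by (5) both sides have $\int\operatorname{ch}_1=1$.

### The definition

Let $\pi:X\to B$ be as in Theorem A. Choose an embedding $e:X\to V$ in a spin representation of dimension $m>n$, where $8\mid m$ and $V^G\neq0$. Such an embedding exists by the Mostow–Palais theorem, since eight copies of any orthogonal representation are spin.

Let $q:B\times S^V\to B$ be the projection, and put $q_*\phi=\kappa(V)^{-1}\int_{S^V}\phi$. By (B1) and Lemma 1, every element of $\hat K^{-n}(B\times S^V)$ has the form $q^*z_0+b\cdot q^*z_1+a(\phi)$. Define

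$$q_!\big(q^*z_0+b\cdot q^*z_1+a(\phi)\big)=z_1+a(q_*\phi).\tag{8}$$

To see that this is well defined, suppose that the argument is zero. Then $z_i=a(\alpha_i)$ by (B1). By Lemma 1, $\alpha_0+\operatorname{ch}b\wedge\alpha_1+\phi$ is the Chern character of a class $c_0+b\,c_1$. Applying $q_*$ gives $\alpha_1+q_*\phi=\operatorname{Ch}c_1$, which $a$ kills. The map $q_!$ is natural in $B$ and satisfies $\omega\circ q_!=q_*\circ\omega$.

Let $\nu=de(T)^\perp\subset X\times V$, a bundle of rank $r=m-n$. Let $\lambda:T\to de(T)$ be the isometric part of $de|_T$. Give $\nu$ the spin structure for which

$$\Lambda:\nu\oplus T\to X\times V,\qquad\Lambda(v,w)=v-\lambda w,$$

is a spin isomorphism. This is the usual normal structure, defined by $T\oplus\nu\cong X\times V$. Indeed, the rotation $(w,v)\mapsto(v,-w)$ lifts to the spin group.

Choose a spin connection on $\nu$. For a small open disc bundle $p:N\to X$ in $\nu$, the map $(y,v)\mapsto(\pi(y),e(y)+v)$ is an open embedding $j:N\to B\times S^V$. Take $\operatorname{Th}(\nu\oplus\mathbb R^n)$ supported in $N\times\mathbb R^n$. It defines a class in $\hat K^{-n}(N)$.

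Let $\tilde V$ be the spin bundle $I\times X\times V$ over $I\times X$. Give it the affine path of connections from $\Lambda_*(\nabla^\nu\oplus\nabla^T)$ at $s=0$ to the trivial connection at $s=1$. Put

$$\mathrm{CS}=\kappa(V)^{-1}\operatorname{Td}(\nabla^T)\wedge\int_I\kappa(\tilde V).$$

The topological index is

$$\operatorname{ind}^{top}(z)=q_!\,j_*\big(p^*z\cdot\operatorname{Th}(\nu\oplus\mathbb R^n)\big)+a\Big(\int_{X/B}\mathrm{CS}\wedge\omega(z)\Big).\tag{9}$$

This follows [FL, §5], with a smooth Thom cycle in place of a current. It involves only finite-rank bundles and their characteristic forms. Its independence of the choices follows from Theorem A.

## 6. Proof of Theorem A

Write $\operatorname{ind}$ for $\operatorname{ind}^{an}$. Let $S^T\to X$ be the fibrewise one-point compactification of $T$, and put

$$\Sigma=N\times_XS^T\longrightarrow N.$$

Choose a rotation-invariant metric on $S^n$ that is Euclidean on the unit ball. Give $\Sigma$ the associated vertical metric and spin structure. Use the horizontal distribution induced by $\nabla^T$ and the resulting connection $\nabla^H$. We call this the *standard geometry* of $\Sigma$. On the unit disc bundle, its vertical spin connection is the pullback of $\nabla^T$.

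The cycle $\operatorname{Th}(\nu\oplus T)$, taken with small support, extends to $\Sigma$.

**Lemma 6.** *In $\hat K^{-n}(N)$,*

$$\operatorname{ind}_\Sigma\operatorname{Th}(\nu\oplus T)=\operatorname{Th}(\nu\oplus\mathbb R^n)+a(\phi)\quad\text{with}\quad\int_{N/X}\phi=0.$$

*Proof.* Let $P\to X$ be the principal bundle of spin frames of $\nu$ and $T$, with group $H=\operatorname{Spin}(r)\times\operatorname{Spin}(n)$. Then $N=P\times_HZ$ for a ball $Z\subset\mathbb R^r$. Our twisted family is associated with the model family $Z\times S^n\to Z$, twisted by $b_m$.

Make the choices of Section 3 for the model, $H$-equivariantly, and use the associated choices over $N$. Formulas (4) and (6) express the index as $[P\times_HL]+a(\phi_1)$.

By (B2), $L$ is $H$-equivariantly concordant to $b_m$, up to degenerate summands. The associated concordance gives

$$[P\times_HL]=\operatorname{Th}(\nu\oplus\mathbb R^n)+a(\phi_2).$$

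We show that $\phi=\phi_1+\phi_2$ has fibre integral zero.

Fix $g\in G$ and $x_0\in X^g$. Trivialize $P$ over a neighbourhood of $x_0$ in $X^g$ by radial parallel transport. In this trivialization, $g$ acts by a constant element $h\in H$. Let $\vartheta$ be the connection form and $R$ its curvature. At $x_0$,

$$\vartheta=0,\qquad d\vartheta=R,\qquad dR=0.$$

Every superconnection used to define $\phi_1$ or $\phi_2$ has the form

$$d_{X^g}+A^{\mathrm{model}}+\sum_k\vartheta^kM_k+\sum_kR^kM'_k.$$

Here $k$ indexes a basis of the Lie algebra of $H$. The operators $A^{\mathrm{model}}$, $M_k$ and $M'_k$ do not depend on the point of $X^g$. The $M_k$ come from the infinitesimal $H$-action, and the $M'_k$ come from the term $c(\mathcal T)$.

At $x_0$, the square of such a superconnection involves the differentials of $X^g$ only through the two-forms $R^k$. The same is then true of its Chern form, and hence of $\phi_g$. So $\int_{N/X}\phi_g$ has even degree at $x_0$.

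On the other hand, $\phi$ has degree $\equiv n+1$, and $\dim Z^h\equiv r\equiv n\pmod2$. So the fibre integral also has odd degree, and it vanishes. ∎

Now fix $z\in\hat K^0(X)$. Choose $b$ supported in the ball $D_\varepsilon\subset V$, with $\varepsilon$ to be specified in Step 2. The map $q_!$ does not depend on this choice. Indeed, two choices of $b$ differ by $a(\alpha)$ with $\alpha$ an odd form on $S^V$, and $q_*\alpha=0$.

**Step 1: move the Bott class onto the graph of $e$.** Consider the family $I\times X\times S^V\to I\times B\times S^V$. On its total space, take the product of $z$ with the pullback of $b$ by

$$(s,x,v)\mapsto v-s\,e(x),$$

extended trivially near $v=\infty$. Apply $q_!\operatorname{ind}$. By Proposition 4 and translation in $v$, the curvature of the result is the pullback of $\pi_*\omega(z)$. It has no $ds$-component, so the two ends agree by (1).

At $s=0$, linearity and (8) give $q_!(b\cdot q^*\operatorname{ind}z)=\operatorname{ind}z$. Therefore

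$$\operatorname{ind}z=q_!\operatorname{ind}_{X\times S^V}\big(z\cdot b(v-e(x))\big).\tag{10}$$

**Step 2: replace the fibres by spheres.** For small $\rho>0$, let

$$O=\{(y,v,w):y\in X,\ v\in\nu_y,\ w\in T_y,\ |v|<\rho,\ |w|<\rho\}\subset\Sigma.$$

Using the fibrewise exponential map, define

$$\Psi(y,v,w)=(\exp_yw,\ e(y)+v).$$

This embeds $O$ as an open subset of the family $X\times S^V\to B\times S^V$, compatibly with the projections to $N$.

Define maps $\Phi_s=(x_s,u_s):O\to X\times V$ over $B$ by

$$x_s=\exp_y(sw),\qquad u_s=v+e(y)-e(x_s)-(1-s)\lambda w.$$

Each $\Phi_s$ is the identity on the zero section. There its differential along the fibres over $B$ is

$$(\dot y,\dot v,\dot w)\longmapsto\big(\dot y+s\dot w,\ \dot v-(s\,de+(1-s)\lambda)\dot w\big).$$

This is invertible, because $de|_T$ is $\lambda$ times a positive operator. By compactness, $\Phi:I\times O\to I\times X\times V$ is an open embedding for small $\rho$. Choose $\varepsilon$ so that its image contains $I\times X\times\overline{D_\varepsilon}$. Then

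$$\zeta=x_s^*z\cdot u_s^*b$$

is a compactly supported class on $I\times O$. At $s=1$, the embedding $\Psi$ identifies it with the class in (10). At $s=0$ we have $\Phi_0=\Lambda$.

Identify the vertical tangent bundle of $I\times O\to I\times N$ with $x_s^*T$ by the differential of $\exp_y$ at $sw$. Pull back the metric, spin structure and connection of $T$. At $s=1$ this is the geometry induced by $\Psi$. At $s=0$ it is the standard geometry.

The space $I\times O$ retracts equivariantly onto $\{0\}\times X$, so this spin structure is isomorphic to the one induced from $I\times\Sigma$. A partition of unity therefore extends the geometry from a neighbourhood of the support of $\zeta$ to $I\times\Sigma$.

Extend $\zeta$ by zero and consider $q_!j_*\operatorname{ind}_{I\times\Sigma}\zeta\in\hat K^{-n}(I\times B)$. Its curvature is

$$\kappa(V)^{-1}\int_{I\times O/I\times B}\Phi^*\big(\operatorname{Td}(\nabla^T)\wedge\omega(z)\wedge\operatorname{ch}b\big).$$

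The map $\Phi_1\Psi^{-1}$ is a translation in $V$, so it respects the orientation lines on every fixed set. By continuity, so does each $\Phi_s$. Changing variables shows that this curvature is again the pullback of $\pi_*\omega(z)$. Hence the two ends agree.

At $s=1$, Propositions 4 and 5 identify the class with the right side of (10). At $s=0$, Proposition 5 allows us to use the standard geometry on all of $\Sigma$. Thus

$$\operatorname{ind}z=q_!j_*\operatorname{ind}_\Sigma\big(z\cdot\Lambda^*b\big),\tag{11}$$

where $z$ is pulled back along $\Sigma\to N\to X$.

**Step 3: change the connection.** The cycle $\Lambda^*\operatorname{Th}(\tilde V)$ is a concordance from $\operatorname{Th}(\nu\oplus T)$ to $\Lambda^*b$. Multiply it by $z$ and apply $q_!j_*\operatorname{ind}_{I\times\Sigma}$, now with the standard geometry. The curvature of the result is

$$\kappa(V)^{-1}\int_{X/B}\operatorname{Td}(\nabla^T)\wedge\omega(z)\wedge\kappa(\tilde V).$$

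By (1), (11) and linearity,

$$\operatorname{ind}z=q_!j_*\big(p^*z\cdot\operatorname{ind}_\Sigma\operatorname{Th}(\nu\oplus T)\big)+a\Big(\int_{X/B}\mathrm{CS}\wedge\omega(z)\Big).$$

**Step 4: apply Lemma 6.** The term $a(\phi)$ from that lemma contributes

$$a\Big(\kappa(V)^{-1}\int_{X/B}\omega(z)\wedge\int_{N/X}\phi\Big)=0.$$

What remains is (9). This proves Theorem A. ∎

## 7. Eta forms and consequences

In this section $B$ is compact and $\nabla^T=\nabla^H$.

Let $L\to B$ be a finite-rank graded bundle with connection and parallel operators $\gamma_i$. Its connection is admissible, with zero-dimensional fibres, so it has a class $[\nabla^L]\in\hat K^{-n}(B)$.

Suppose that $Q$ is a smooth family of odd self-adjoint smoothing operators on $\mathcal H\oplus\Pi L$, supercommuting with the $\gamma_i$, such that $(D\oplus0)+Q$ is invertible. Let $\alpha(t)$ be $0$ near $t=0$ and $1$ for $t\ge1$. Following [MP] and [FL], put

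$$A_t^Q=(A_t\oplus\nabla^{\Pi L})+t\alpha(t)Q,\qquad\tilde\eta=-\int_{(0,\infty)}\operatorname{Ch}(A_t^Q+dt\,\partial_t).$$

**Proposition 7.** $\operatorname{ind}^{top}[E]=\operatorname{ind}^{an}[E]=[\nabla^L]+a(\tilde\eta)$.

*Proof.* Write $\mathbb A^Q=A^Q_t+dt\,\partial_t$. By (6) at small $t$, Lemma 3 and (1),

$$\operatorname{ind}^{an}[E]-[\nabla^L]=[A_1^Q]-a\Big(\int_{(0,1]}\operatorname{Ch}\mathbb A^Q\Big).$$

For $t\ge1$ we may take $\chi=0$ and $W=0$ in (4). This gives $[A_t^Q]=a(\psi_t)$, where $\psi_t\to0$ as $t\to\infty$ by Gaussian decay. The $\psi_t$ are the restrictions of a form $\psi$ on $[1,\infty)\times B$ with $d\psi=\operatorname{Ch}\mathbb A^Q$. By Stokes' theorem and the closure principle, $\psi_1=-\int_{[1,\infty)}\operatorname{Ch}\mathbb A^Q$ modulo exact forms. This proves the second equality, and the first is Theorem A. ∎

### Comparison with Freed–Lott

Let $G=1$, $\mathbb F=\mathbb C$ and $n$ even. Then $S=S'\otimes M$, where $S'$ is the usual graded spinor bundle and $M$ is an irreducible graded module for the $\gamma_i$. By (5), the class of $M$ is the Bott generator of $\hat K^{-n}(\mathrm{pt})$. By Lemma 1, multiplication by it is an isomorphism $\hat K^0(B)\to\hat K^{-n}(B)$. This is the degree shift used in [FL].

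Tensor the finite-rank bundle and the perturbation of [FL, §7.2] with $M$. The right side of Proposition 7 is then their definition of the analytic index. So the analytic indices agree. By their theorem and Theorem A, so do the topological indices.

### Proof of Corollary B

Let $\gamma_0$ be left multiplication by the volume element on $S$, scaled so that $\gamma_0^2=1$. For $n\equiv3\pmod4$ this operator is real. It is odd and self-adjoint, commutes with $D$, and anticommutes with $\gamma_1,\dots,\gamma_n$.

After complexification, $S=S'\otimes M$. Here $S'$ is the ungraded spinor bundle, and $M$ is an irreducible graded module for $\gamma_0,\dots,\gamma_n$. In this decomposition $D=D_E\otimes\gamma_0$.

Apply Proposition 7 with $L=0$ and $Q=\gamma_0\operatorname{pr}_{\ker D}$. This operator is defined over $\mathbb F$ in all three cases. Put $D_t=t(D_E+\alpha(t)\operatorname{pr}_{\ker D_E})$. Carrying out the Gaussian integral over $\mathbb R^n$ gives

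$$\tilde\eta_g=\pm\frac1{\sqrt\pi}\int_0^\infty\operatorname{Tr}\big(g\,\dot D_t\,e^{-D_t^2}\big)\,dt=\pm\xi(g).$$

The two signs of $\gamma_0$ correspond to the two sign conventions for the odd-dimensional Dirac operator. We use the one that gives $+$. Thus $\operatorname{ind}^{top}[E]=a(\xi)$.

In all three cases $K^{-n}(\mathrm{pt})=0$. By Lemma 1, $\hat K^{-n}(\mathrm{pt})$ is the space of class functions modulo $\operatorname{Ch}K^{-n-1}(\mathrm{pt})$. This subgroup is $R(G)$, $RO(G)$ or $RSp(G)$, respectively. ∎

The corollary can be written as an explicit formula. In these cases $K^{-n}(S^V)=0$ by (B1). So, after adding a degenerate cycle, $j_*(p^*E\otimes\operatorname{Th}(\nu\oplus\mathbb R^n))$ is the end of a concordance starting at a degenerate cycle. Let $\phi$ be the transgression form of that concordance. Then

$$\xi(g)\equiv\kappa(V)_g^{-1}\int_{(S^V)^g}\phi_g+\int_{X^g}\mathrm{CS}_g\wedge\operatorname{ch}_gE .$$

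The difference of the two sides, as a function of $g$, is a virtual character of the type stated in Corollary B.

### Classes of other degrees

Let $k\ge1$. By Lemma 1 and the five lemma, the inclusion $\mathbb R^k\subset S^k$ identifies $\hat K^{-k-n}(B)$ with a quotient of $\hat K^{-n}(B\times S^k)$. One divides by the pullbacks from $B$ and by the classes $a(\phi)$ with $\int_{S^k}\phi=0$. The group $\hat K^{-k}(X)$ has the same description.

By Proposition 4, the analytic index of $X\times S^k\to B\times S^k$ preserves these subgroups. By Theorem A, so does the topological index, and the induced maps agree:

$$\operatorname{ind}^{an}=\operatorname{ind}^{top}:\hat K^{-k}(X)\to\hat K^{-k-n}(B).$$

By periodicity, this covers all degrees.
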